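\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

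\title[The orbit closure of the determinant]{The singularities of the orbit closure of the determinant and of its normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $\Det_n$ be the closure of the $GL(n^2)$-orbit of the $n\times n$ determinant in the space of complex forms of degree $n$ in $n^2$ variables. This variety is the central object of geometric complexity theory, the approach of Mulmuley and Sohoni \cite{MS} to the permanent versus determinant problem. Our subject is the local structure of $\Det_n$ and of its normalization. Surveys of the area can be found in \cite{BLMW} and \cite{La}.

Mulmuley \cite[Theorem 3.5.1]{Mu} showed that if an orbit closure of this kind has rational singularities, then the stretched multiplicities in its coordinate ring are quasi-polynomials, and their generating functions have a positive form. Kumar \cite[Theorem 3.8]{Ku} then proved that $\Det_n$ is not normal for $n\geq 3$; see also \cite{BI}. His proof compares degrees of invariants, and it does not tell which of Serre's conditions fails. Two questions remain. Is $\Det_n$ Cohen--Macaulay? Can the hypothesis of rational singularities be restored by passing to the normalization? For the standard test case, the orbit closure of $x_1\cdots x_n$, the second question has a positive answer, because the normalization is the quotient of a vector space by a reductive group (see \cite[Section 7]{La}).

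We answer both questions in the negative. For the first, we find a smooth branch of $\Det_n$ that meets the other branches only in codimension at least two. For the second, we look near a form in three variables. Its determinantal representations are parametrized by an open subset of the Jacobian of a plane curve. They are all contracted to one point of $\Det_n$, and the even cohomology of the Jacobian reappears as local cohomology.

\begin{theoremalpha}\label{main}
\emph{(1)} For every $n\geq 3$, the variety $\Det_n$ fails Serre's condition $(S_2)$. In particular it is not Cohen--Macaulay.

\emph{(2)} For every $n\geq 4$, the normalization of $\Det_n$ is not Cohen--Macaulay. In particular it does not have rational singularities.
\end{theoremalpha}

Both failures occur away from the origin, so the theorem also holds for the projective orbit closure. By Boutot's theorem \cite{Bo}, the quotient of an affine variety with rational singularities by a reductive group has rational singularities. Hence, for $n\geq4$, the normalization of $\Det_n$ cannot be presented as such a quotient in any way.

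Earlier work on the boundary of $\Det_n$ has concentrated on its irreducible components. Landsberg, Manivel and Ressayre \cite{LMR} found, for odd $n$, a component whose general member is not a determinant of linear forms. H\"uttenhain and Lairez \cite{HL} found all components for $n=3$, and Sheshadri \cite{Sh} gives a criterion for certain limits to define components. Our proofs need no classification of the boundary. They do not decide whether the normalization of $\Det_3$ has rational singularities, and they do not apply to the permanent.

We now fix notation and state the results more precisely. Put $N=n^2$. Let $\cS$ be the space of forms of degree $n$ in $x_1,\dots,x_N$, let $\cM$ be the space of $n\times n$ matrices of linear forms in these variables, and let
$$
\delta:\cM\longrightarrow\cS,\qquad M\longmapsto\det M.
$$
Let $\cM^\circ\subset\cM$ consist of the matrices whose entries are linearly independent. Its complement is an irreducible hypersurface, namely the locus of singular maps in $\cM\cong\operatorname{End}(\CC^N)$. The orbit of the determinant is $D^\circ=\delta(\cM^\circ)$. We write $D=\Det_n$ for its closure and $\widetilde D$ for the normalization of $D$. We have
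$$
\dim D=n^4-2n^2+2.
$$
A \emph{branch} of $D$ at a point is an irreducible component of the analytic germ of $D$ at that point.

\begin{prop}\label{smooth}
Let $n\geq3$. Let $X$ be the matrix with entries $x_1,\dots,x_N$, and put $M_0=X-\frac1n(\tr X)I$. Then $D$ is smooth at $\det M_0$.
\end{prop}

The point of this proposition is to exclude further branches coming from limits of unbounded families of matrices. It leads to the following description at the Fermat surface.

\begin{thm}\label{branches}
Let $n\geq3$ and
$$
F=x_1^n-x_2^n+(-1)^{n-1}(x_3^n-x_4^n).
$$
Then $D$ has at least two branches at $F$. One of them is smooth and meets the union of the others in codimension at least two.
\end{thm}

For the normalization, let $T\subset\cS$ be the variety of forms that can be written in terms of three linear forms. It is irreducible, and it lies in $D$ because the equation of a smooth plane curve is a determinant. Let $\eta$ be its generic point.

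\begin{thm}\label{localcoh}
Let $n\geq4$ and $g=\binom{n-1}{2}$. Let $\mathfrak m$ be the maximal ideal of $A=\cO_{D,\eta}$, and let $\widetilde A$ be the normalization of $A$. Then $\dim A>g+1$, and
$$
H^{i+1}_{\mathfrak m}(\widetilde A)\neq0\qquad\text{for every even } i \text{ with } 2\leq i\leq g.
$$
For the same values of $i$, a resolution of singularities $\pi:Y\to\widetilde D$ has $R^i\pi_*\cO_Y\neq0$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Hartshorne's connectedness theorem \cite{Ha} says that the spectrum of a Noetherian local ring satisfying $(S_2)$ remains connected after removing a closed subset of codimension at least two. By Theorem~\ref{branches}, the analytic local ring of $D$ at $F$ therefore fails $(S_2)$. So does the algebraic local ring, since the two rings are excellent and have the same completion. This proves (1).

If $n\geq4$ then $g\geq3$, and Theorem~\ref{localcoh} gives $H^3_{\mathfrak m}(\widetilde A)\neq0$. All maximal ideals of $\widetilde A$ have height $\dim A>3$. This proves (2).
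\end{proof}

Theorem~\ref{localcoh} rests on the next two statements. The first converts the cohomology of a contracted fiber into local cohomology. The second will show that, near $\eta$, nothing is contracted outside $T$.

\begin{lem}\label{contraction}
Let $V$ be a complex affine variety, and let $Z\subset V$ be an irreducible closed subvariety of codimension $c$, with generic point $\eta$. Let $\Gamma\to V$ be a projective birational morphism of varieties that is finite over $V\setminus Z$. Let $0<i<c$, and suppose that we are given\\
\noindent $\bullet$ a smooth variety $Q$, projective over $Z$, with a $V$-morphism $Q\to\Gamma$, and\\
\noindent $\bullet$ a class $\xi\in H^i(\Gamma,\cO_\Gamma)$ whose image in $H^i(Q,\cO_Q)_\eta$ is nonzero.

Let $(A,\mathfrak m)$ be the local ring of $V$ at $\eta$, and let $\widetilde A$ and $\widetilde V$ be the normalizations. Then $H^{i+1}_{\mathfrak m}(\widetilde A)\neq0$, and $R^i\pi_*\cO_Y\neq0$ for a resolution $\pi:Y\to\widetilde V$.
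\end{lem}

\begin{prop}\label{surface}
Let $\Sigma\subset\PP^3$ be a surface of degree $n\geq4$. Suppose that\\
\noindent $\bullet$ $\Sigma$ has a smooth plane section whose Jacobian is simple, and\\
\noindent $\bullet$ $\Sigma$ is not a cone.

Then the Picard group of the smooth locus of $\Sigma$ is finitely generated.
\end{prop}

\section{Local branches of the orbit closure of the determinant}

This section contains the proofs of Proposition~\ref{smooth} and Theorem~\ref{branches}. We assume throughout that $n\geq3$. The fibers of $\delta$ over the orbit are known from a classical theorem.

\begin{thm}[Frobenius \cite{Fr}]\label{frob}
If $M,M'\in\cM^\circ$ have the same determinant, then there are $U,V\in GL_n(\CC)$ such that $M'V=UM$ or $M'V=UM^{\mathsf T}$.
\end{thm}

Let $M$ be an $n\times n$ matrix of linear forms on a projective space, with $\det M\neq0$. We define a sheaf $\cF_M$ by the exact sequence
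\begin{equation}\label{res}
0\longrightarrow\cO(-1)^n\overset{M}{\longrightarrow}\cO^n\longrightarrow\cF_M\longrightarrow0.
\end{equation}
It is a maximal Cohen--Macaulay sheaf on the hypersurface $\det M=0$. The following facts are standard (cf.\ \cite{Be3}), and hold over any field of characteristic zero.

\begin{lem}\label{basic}
Let $Y$ be the hypersurface $\det M=0$, and let $Y'\subset Y$ be the open set where $M$ has corank one.

\emph{(a)} $Y'$ contains the smooth locus of $Y$.

\emph{(b)} On $Y'$ the sheaf $\cF_M$ is invertible, and $\cF_M\otimes\cF_{M^{\mathsf T}}\cong\cO(n-1)$.

\emph{(c)} If $Y$ is a smooth surface in $\PP^3$ with hyperplane class $h$, then the class $u=2c_1(\cF_M)-(n-1)h$ satisfies
$$
u\cdot h=0,\qquad u^2=-\tfrac13(n^3-n).
$$
\end{lem}

\begin{proof}
Part (a) follows from the formula $d(\det M)=\tr(\adj M\cdot dM)$.

Near a point of $Y'$, row and column operations bring $M$ to the form $\operatorname{diag}(1,\dots,1,\det M)$. So $\cF_M$ is invertible there. The kernel of $M$ on $Y'$ is dual to $\cF_{M^{\mathsf T}}(1)$. The adjugate has rank one on $Y'$, and identifies $\cF_M$ with this kernel twisted by $\cO(n)$. This gives (b).

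For (c), the sequence (\ref{res}) gives $\chi(\cF_M(k))=n\binom{k+2}{2}$. We have $h^2=n$, $K_Y=(n-4)h$ and $\chi(\cO_Y)=1+\binom{n-1}{3}$. In the Riemann--Roch formula, the coefficient of $k$ gives $u\cdot h=0$. The constant term then reads
$$
n=1+\binom{n-1}{3}+\frac{u^2+n(n-1)(7-n)}{8},
$$
which gives the value of $u^2$.
\end{proof}

\begin{defn}
A matrix $M\in\cM$ is \textbf{regular} if the locus in $\CC^N$ where it has corank at least two has codimension four.
\end{defn}

\begin{lem}\label{regular}
A regular matrix $M$ has an analytic neighborhood on which $\delta$ is a submersion onto a submanifold of $\cS$ of dimension $\dim D$. The germ $\beta_M$ of this submanifold is a smooth branch of $D$ at $\det M$.
\end{lem}

\begin{proof}
The differential of $\delta$ at $M$ sends $M'$ to $\tr(\adj M\cdot M')$. Its kernel is the space of linear syzygies among the $(n-1)\times(n-1)$ minors of $M$. These minors generate an ideal of grade four in $S=\CC[x_1,\dots,x_N]$. By the theorem of Gulliksen and Neg\aa rd \cite{GN}, \cite[Theorem 2.26]{BV}, the quotient by this ideal has the free resolution
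$$
0\to S(-2n)\to S(-n-1)^{n^2}\to S(-n)^{2n^2-2}\to S(-n+1)^{n^2}\to S.
$$
So the kernel has dimension $2n^2-2$, and the differential has rank $\dim D$. This is the largest possible rank, so the rank is constant near $M$. Now apply the constant rank theorem.
\end{proof}

Let $R=\CC\{t\}$ be the discrete valuation ring of convergent power series, and let $K$ be its fraction field. An analytic arc in a variety is an $R$-point of it. Every finite extension of $K$ is obtained by taking a root of $t$. Hence, if the generic point of an arc lies in the image of a morphism of varieties, then it lifts to a $K$-point of the source after a substitution $t\mapsto t^m$.

\begin{lem}\label{traceless}
The matrix $M_0$ of Proposition~\ref{smooth} is regular. The corank one locus $Y_0'$ of the hypersurface $Y_0=\{\det M_0=0\}\subset\PP^{N-1}$ is smooth, and $\Pic Y_0'$ is generated by $\cO(1)$ and $\cF_{M_0}$.
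\end{lem}

\begin{proof}
The linear map $x\mapsto M_0(x)$ is onto the space of traceless matrices. The variety of matrices of rank at most $n-2$ is irreducible of codimension four. It contains matrices of nonzero trace, because $n\geq3$. Hence $M_0$ is regular.

The scheme $\PP(\cF_{M_0})$ is defined in $\PP^{N-1}\times\PP^{n-1}$ by the equations $v^{\mathsf T}M_0(x)=0$. For each $v\neq0$ these are $n$ independent linear equations in $x$. So $\PP(\cF_{M_0})$ is a projective bundle over $\PP^{n-1}$. It is smooth, and its Picard group is generated by the two hyperplane bundles. By Lemma~\ref{basic}(b), it contains $Y_0'$ as an open subscheme, on which these bundles restrict to $\cO(1)$ and $\cF_{M_0}$.
\end{proof}

\begin{lem}\label{lifting}
Let $M\in\cM^\circ(K)$. Suppose that $\det M$ has coefficients in $R$ and reduces to $\det M_0$ modulo $t$. Then there is $M'\in\cM(R)$ that reduces to $M_0$ and satisfies $\det M'=\det M$.
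\end{lem}

\begin{proof}
Let $\cY\subset\PP^{N-1}_R$ be defined by $\det M$, and let $j:\cY'\hookrightarrow\cY$ be the locus where $\cY$ is smooth over $R$. By Lemmas~\ref{basic}(a) and~\ref{traceless}, the special fiber of $\cY'$ is $Y_0'$. The complement of $\cY'$ has codimension three in each fiber. In particular the hypersurface $\cY$ is normal.

Since $\cY'$ is regular, the line bundle $\cF_M$ on its generic fiber extends to a line bundle $\cL$ on $\cY'$. Put $\cG=j_*\cL$. This is a coherent reflexive sheaf on $\cY$, flat over $R$. Its generic fiber is $\cF_M$, since $\cF_M$ is Cohen--Macaulay. Write $\cL_0=\cL/t\cL$ and $\cG_0=\cG/t\cG$. Left exactness of $j_*$ gives an inclusion
\begin{equation}\label{incl}
\cG_0\subset j_*\cL_0.
\end{equation}

We first identify $\cL_0$. By Lemma~\ref{traceless} we have $\cL_0\cong\cF_{M_0}^{\otimes a}(b)$ for some integers $a$ and $b$. A general $\PP^3\subset\PP^{N-1}$ meets $Y_0$ in a smooth surface $\Sigma\subset Y_0'$. Then $\cY\cap\PP^3_R$ is smooth and projective over $R$, and lies in $\cY'$. On $\Sigma$ put
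$$
u=2c_1(\cF_{M_0})-(n-1)h,\qquad u'=2c_1(\cL_0)-(n-1)h,
$$
so that
$$
u'=au+\big((a-1)(n-1)+2b\big)h.
$$
Intersection numbers of line bundles agree on the two fibers of $\cY\cap\PP^3_R$. Applying Lemma~\ref{basic}(c) to $M$ and to $M_0$, we get
$$
u'\cdot h=u\cdot h=0,\qquad (u')^2=u^2\neq0.
$$
Hence $(a,b)=(1,0)$ or $(a,b)=(-1,n-1)$. By Lemma~\ref{basic}(b), $\cL_0$ is the restriction of $\cF_{M_0^*}$, where $M_0^*$ is $M_0$ or $M_0^{\mathsf T}$. This sheaf is Cohen--Macaulay, so $j_*\cL_0=\cF_{M_0^*}$. By flatness and (\ref{res}), the two sides of (\ref{incl}) have the same Hilbert polynomial. Therefore
$$
\cG_0=\cF_{M_0^*}.
$$

Next we lift the presentation of $\cG_0$. Since $H^1(\cG_0)=0$, the surjection $\cO^n\to\cG_0$ lifts to a map $\cO^n\to\cG$ on $\PP^{N-1}_R$. The lift is surjective by Nakayama's lemma. Its kernel $\mathcal N$ is flat over $R$, and $\mathcal N/t\mathcal N\cong\cO(-1)^n$. Since $H^1(\PP^{N-1},\cO)=0$, this isomorphism lifts to a surjection $\cO(-1)^n\to\mathcal N$. We obtain a matrix $M'\in\cM(R)$ that reduces to $M_0^*$ and has cokernel $\cG$.

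The form $\det M$ is irreducible over $K$ and has the same zero set as $\det M'$. Thus $\det M'=\gamma\det M$ with $\gamma\in K$. Both forms reduce to $\det M_0$, so $\gamma\in1+tR$. Divide the first row of $M'$ by $\gamma$, and transpose the result if $M_0^*=M_0^{\mathsf T}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{smooth}]
By Lemmas~\ref{regular} and~\ref{traceless}, $\beta_{M_0}$ is a smooth branch of $D$ at $\det M_0$. Suppose that there is another branch. In it we can choose an analytic arc through $\det M_0$ that lies in $D^\circ$ and outside $\beta_{M_0}$ for small $t\neq0$. After a substitution $t\mapsto t^m$, the arc is $\det M$ for some $M\in\cM^\circ(K)$. By Lemma~\ref{lifting} it is the image of an analytic arc through $M_0$. So it lies in $\beta_{M_0}$, a contradiction. As $D$ is reduced, its germ at $\det M_0$ is the smooth germ $\beta_{M_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{branches}]
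Let $\zeta$ be a primitive $n$th root of unity, and put $l_i=x_1-\zeta^ix_2$ and $m_i=x_3-\zeta^ix_4$, with indices modulo $n$. Let
$$
M_1=\begin{pmatrix}
l_1&m_1&&\\
&l_2&\ddots&\\
&&\ddots&m_{n-1}\\
m_n&&&l_n
\end{pmatrix},
$$
and let $M_2$ be obtained from $M_1$ by exchanging $m_1$ and $m_2$. Both matrices have determinant $F$. The surface defined by $F$ in $\PP^3$ is smooth. So by Lemma~\ref{basic}(a), each matrix has corank at least two only where $x_1=\dots=x_4=0$. Thus both are regular.

We claim that $\beta_{M_1}\neq\beta_{M_2}$. Suppose otherwise, and take a sequence $M_1^{(k)}\in\cM^\circ$ converging to $M_1$. By Lemma~\ref{regular}, for large $k$ there are matrices $M_2^{(k)}$ converging to $M_2$ with $\det M_2^{(k)}=\det M_1^{(k)}$. They lie in $\cM^\circ$, because a form in $D^\circ$ cannot be written in fewer than $N$ variables. Apply Theorem~\ref{frob}, scale each pair $(U,V)$ to have norm one, and pass to a convergent subsequence. We get a pair of constant matrices $(U,V)\neq(0,0)$ with
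$$
M_2V=UM_1\qquad\text{or}\qquad M_2V=UM_1^{\mathsf T}.
$$

In both cases, setting $x_3=x_4=0$ gives $l_iV_{ij}=U_{ij}l_j$. No two of the $l_i$ are proportional, so $U=V=\operatorname{diag}(a_1,\dots,a_n)$. Let $m_i'$ be the $(i,i+1)$ entry of $M_2$. In the first case we have $m_i'a_{i+1}=a_im_i$ for all $i$. The equation for $i=1$ forces $a_1=a_2=0$, and then all $a_i$ vanish. In the second case we have $m_i'a_{i+1}=0$ for all $i$, because $n\geq3$. Again all $a_i$ vanish. This contradiction proves the claim.

The closed set $\delta^{-1}(\Sing D)$ is contained in the irreducible hypersurface $\cM\setminus\cM^\circ$. By Proposition~\ref{smooth} it misses the point $M_0$ of this hypersurface. Hence it has codimension at least two in $\cM$. Near $M_1$ the map $\delta$ is a submersion onto $\beta_{M_1}$, so $\beta_{M_1}\cap\Sing D$ has codimension at least two in $\beta_{M_1}$. This set contains the intersection of $\beta_{M_1}$ with every other branch.
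\end{proof}

\section{Local cohomology of the normalization of the orbit closure}

Here we deduce Theorem~\ref{localcoh} from Lemma~\ref{contraction} and Proposition~\ref{surface}. Assume that $n\geq4$, and put $g=\binom{n-1}{2}$.

Write $x=(x_1,x_2,x_3)$ and $z=(x_4,\dots,x_N)$, and let $\Pi\subset\PP^{N-1}$ be the plane $z=0$. Let $B$ be the affine variety of forms $f(x)$ of degree $n$ that define a smooth curve $C_f\subset\Pi$. This curve has genus $g$. Let $D_B$ be the affine open subset of $D$ where $F|_\Pi\in B$, and let $\rho:D_B\to B$ be the restriction map. Put
$$
\cM_B=\delta^{-1}(D_B),\qquad \cM_B^\circ=\cM_B\cap\cM^\circ.
$$

Let $P\to B$ be the relative Picard scheme of degree $g-1$ of the curves $C_f$. It is smooth and projective over $B$. Let $\iota$ be its involution $L\mapsto\omega\otimes L^{-1}$, and put $\overline P=P/\iota$. We write $[L]$ for the image of $L$ in $\overline P$.

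Let $M\in\cM_B$ and $f=\det M|_\Pi$. By Lemma~\ref{basic}, the sheaf $\cF_M(-1)|_\Pi$ is a line bundle on $C_f$. It has no cohomology by (\ref{res}), so its degree is $g-1$. This construction works in families and defines a morphism
$$
\lambda:\cM_B\longrightarrow P.
$$
Since $\omega_{C_f}=\cO(n-3)$, Lemma~\ref{basic}(b) gives
\begin{equation}\label{transpose}
\lambda(M^{\mathsf T})=\iota\,\lambda(M).
\end{equation}
The converse construction is classical and goes back to Dixon.

\begin{thm}[{see \cite[Proposition 3.1]{Be3}}]\label{dixon}
Let $f\in B$, and let $L$ be a line bundle of degree $g-1$ on $C_f$ with $H^0(L)=0$. Then there is an $n\times n$ matrix $M(x)$ of linear forms in $x_1,x_2,x_3$ with $\det M=f$ and $\lambda(M)=L$.
\end{thm}

The line bundles in this theorem form a dense open subset of the fiber $P_f$, the complement of the theta divisor.

Let $Z=T\cap D_B$. It consists of the forms $f(x-a(z))$, where $f\in B$ and $a:\CC^{N-3}\to\CC^3$ is linear. The three partial derivatives of $f$ are linearly independent, so $a$ is recovered linearly from the terms of degree one in $z$. Therefore
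\begin{equation}\label{Z}
Z\cong B\times\CC^{3(N-3)},\qquad \dim Z=\binom{n+2}{2}+3(n^2-3).
\end{equation}

\begin{defn}
Let $\Gamma\subset D_B\times_B\overline P$ be the closure of the image of the map
$$
\cM_B\longrightarrow D_B\times_B\overline P,\qquad M\longmapsto\big(\det M,[\lambda(M)]\big),
$$
with its reduced structure. Let $p:\Gamma\to D_B$ be the projection.
\end{defn}

\begin{lem}\label{graph}
The morphism $p$ is projective and birational, and $\Gamma$ contains $Z\times_B\overline P$.
\end{lem}

\begin{proof}
The morphism is projective because $\overline P\to B$ is. The image of $\cM_B^\circ$ is a dense constructible subset of the irreducible variety $\Gamma$. By Theorem~\ref{frob} and (\ref{transpose}), $p$ is injective on this subset. As $p$ is dominant, it is birational.

Let $f$, $L$ and $M(x)$ be as in Theorem~\ref{dixon}. The matrix $M(x-a(z))$ is sent to the point $\big(f(x-a(z)),[L]\big)$. Such points are dense in $Z\times_B\overline P$.
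\end{proof}

\begin{lem}\label{notcone}
If $F\in D_B\setminus Z$, then there is a $\PP^3\subset\PP^{N-1}$ containing $\Pi$ in which $F$ defines a surface that is not a cone.
\end{lem}

\begin{proof}
Put $f=F|_\Pi$. Suppose that, for every $z\neq0$, the surface cut out in the span of $\Pi$ and $(0,z)$ is a cone. Its vertex is not on $\Pi$, because $C_f$ is smooth. So the vertex is $(a(z),z)$ for some $a(z)\in\CC^3$. The derivative of $F$ in this direction vanishes on the span. Restricting it to $\Pi$, we get
$$
\sum_{i=1}^3a_i(z)\frac{\partial f}{\partial x_i}+\sum_{j=4}^Nz_j\frac{\partial F}{\partial x_j}\Big|_\Pi=0,
$$
where $z=(z_4,\dots,z_N)$. The partial derivatives of $f$ are linearly independent, so $a(z)$ is linear in $z$. Translating by $-(a(z),z)$ within the span gives $F(x,z)=f(x-a(z))$. Thus $F\in Z$.
\end{proof}

\begin{lem}\label{finite}
Let $F\in D_B\setminus Z$ and $f=F|_\Pi$. If the Jacobian of $C_f$ is simple, then $p^{-1}(F)$ is finite.
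\end{lem}

\begin{proof}
Fix a $\PP^3$ as in Lemma~\ref{notcone}. Let $\Sigma$ be the surface that $F$ defines in it, and let $\Sigma'$ be its smooth locus. Note that $C_f\subset\Sigma'$. By Proposition~\ref{surface}, the group $\Pic\Sigma'$ is countable. We will show that every point of $p^{-1}(F)$ has the form $(F,[L|_{C_f}])$ with $L\in\Pic\Sigma'$. Then $p^{-1}(F)$ is a countable complex algebraic set, hence finite.

The image of $\cM_B^\circ$ contains a dense open subset of $\Gamma$. So a given point of $p^{-1}(F)$ is the special point of an arc in $\Gamma$ whose generic point is $(\det M,[\lambda(M)])$ for some $M\in\cM_B^\circ(K)$. In particular $\det M$ has coefficients in $R$ and reduces to $F$.

Let $\cX\subset\PP^3_R$ and $\mathcal C\subset\Pi_R$ be defined by $\det M$, and let $\cX'$ be the locus where $\cX$ is smooth over $R$. The curve $\mathcal C$ is smooth over $R$, so $\mathcal C\subset\cX'$. By Lemma~\ref{basic}, the sheaf $\cF_M(-1)$ restricts to a line bundle on the generic fiber of $\cX'$. As $\cX'$ is regular, this extends to a line bundle $\cL$ on $\cX'$. The restriction $\cL|_{\mathcal C}$ is an $R$-point of $P$ extending $\lambda(M)$. Since $\overline P$ is separated, the special point of our arc is $(F,[L|_{C_f}])$ with $L=\cL|_{\Sigma'}$.
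\end{proof}

\begin{lem}\label{shrink}
After replacing $B$ by a nonempty affine open subset, $p$ is finite over $D_B\setminus Z$.
\end{lem}

\begin{proof}
The Jacobian of a very general plane curve is simple. We recall the standard reason. The monodromy group of the family of smooth plane curves has finite index in $Sp_{2g}(\mathbb Z)$ \cite{Be2}. An abelian subvariety of a very general Jacobian spreads out over a generically finite cover of $B$. Its rational first homology is therefore invariant under a subgroup of finite index in $Sp_{2g}(\mathbb Z)$, and such a subgroup acts irreducibly on $\mathbb Q^{2g}$.

Let $W\subset D_B$ be the closed set over which the fibers of $p$ have positive dimension. By Lemma~\ref{finite}, the constructible set $\rho(W\setminus Z)$ contains no curve with simple Jacobian. So it is not dense in $B$, and we choose an affine open subset disjoint from it.
\end{proof}

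\begin{proof}[Proof of Theorem~\ref{localcoh}]
Shrink $B$ as in Lemma~\ref{shrink}. The variety $D_B$ is still affine, and $\eta$ is the generic point of $Z$. By (\ref{Z}),
$$
c=\dim A=n^4-\tfrac12(11n^2+3n)+10,
$$
which exceeds $g+1$ for $n\geq4$.

Let $i$ be even, with $2\leq i\leq g$. Each fiber $P_f$ is isomorphic to an abelian variety of dimension $g$, on which $\iota$ acts as $-1$ followed by a translation. So $\iota$ acts trivially on
$$
H^i(P_f,\cO)=\textstyle\bigwedge^iH^1(P_f,\cO).
$$
By cohomology and base change, $H^i(P,\cO_P)$ is a projective $\CC[B]$-module of rank $\binom gi>0$, on which $\iota$ acts trivially. Hence
$$
H^i(\overline P,\cO_{\overline P})=H^i(P,\cO_P)^\iota=H^i(P,\cO_P).
$$
Choose a nonzero class $\xi_0$ in this module, and let $\xi\in H^i(\Gamma,\cO_\Gamma)$ be its pullback under $\Gamma\to\overline P$.

Put $Q=Z\times_BP$. This is a smooth variety, projective over $Z$, and it maps to $\Gamma$ by Lemma~\ref{graph}. Flat base change gives
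$$
H^i(Q,\cO_Q)=H^i(P,\cO_P)\otimes_{\CC[B]}\CC[Z],
$$
and $\xi$ pulls back to $\xi_0\otimes1$. This is a nonzero element of a projective $\CC[Z]$-module, so it remains nonzero at $\eta$. The theorem now follows from Lemma~\ref{contraction} with $V=D_B$.
\end{proof}

\begin{rem}
Theorem~\ref{localcoh} shows that $\widetilde D$ is far from being Cohen--Macaulay. The module $\widetilde A$ has depth at most three. So for $n\geq4$ the graded ring $\CC[\widetilde D]$ has depth at most
$$
\dim T+3=\tfrac12(7n^2+3n-10),
$$
while its dimension is $n^4-2n^2+2$. For $n=3$ the fibers of $\overline P\to B$ are projective lines, and the construction gives no cohomology class.
\end{rem}

\section{Proof of Lemma~\ref{contraction}}

The lemma is a variant of the familiar fact that a cone over an abelian variety of dimension at least two is not Cohen--Macaulay. The use of Grauert--Riemenschneider vanishing in dual form is due to Hartshorne and Ogus \cite{HO}.

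\begin{proof}[Proof of Lemma~\ref{contraction}]
Let $Y\to\Gamma$ be a projective resolution of singularities. The map $Y\to V$ factors through a resolution $\pi:Y\to\widetilde V$. The sheaves $R^i\pi_*\cO_Y$ do not depend on the choice of resolution, so we may use this one. Let $\xi_Y$ be the pullback of $\xi$ to $Y$.

We first show that $\xi_Y$ is nonzero at $\eta$. The morphism $Y\times_\Gamma Q\to Q$ is projective and surjective. Take the closure of a closed point of its generic fiber, and resolve its singularities. We get a smooth variety $Q'$ with a projective, surjective, generically finite morphism $\psi:Q'\to Q$, such that $Q'\to\Gamma$ factors through $Y$. The composite
$$
\cO_Q\longrightarrow R\psi_*\cO_{Q'}\longrightarrow R\psi_*\omega_{Q'/Q}\longrightarrow\cO_Q,
$$
given by pullback, the Jacobian determinant and the trace, is multiplication by $\deg\psi$. So $H^i(Q,\cO_Q)\to H^i(Q',\cO_{Q'})$ is an injection of $\CC[V]$-modules. Thus $\xi$ has nonzero image in $H^i(Q',\cO_{Q'})_\eta$, and hence in $H^i(Y,\cO_Y)_\eta$. Since $\widetilde V$ is affine, this proves that $R^i\pi_*\cO_Y\neq0$.

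Let $Y_A=Y\times_V\Spec A$, and let $E\subset Y_A$ be the fiber over $\mathfrak m$. By Grothendieck duality and local duality, $H^i_E(Y_A,\cO)$ is the Matlis dual of $H^{c-i}(Y_A,\omega_Y)$. The Grauert--Riemenschneider theorem \cite[Theorem 4.3.9]{Laz} says that $\omega_Y$ has no higher direct images under the projective birational morphism $Y\to V$. As $i<c$, we get $H^i_E(Y_A,\cO)=0$. Therefore the restriction map
$$
H^i(Y_A,\cO)\longrightarrow H^i(Y_A\setminus E,\cO)
$$
is injective, and $\xi_Y$ is nonzero on $Y_A\setminus E$.

Let $U\subset\Spec\widetilde A$ be the complement of the points over $\mathfrak m$. Over $V\setminus Z$ the morphism $\Gamma\to V$ is finite and birational, so there the normalization of $V$ factors through $\Gamma$. Consequently the map $Y_A\setminus E\to\Gamma$ factors as
$$
Y_A\setminus E\longrightarrow U\longrightarrow\Gamma.
$$
It follows that $\xi$ has nonzero pullback to $U$. Since $i>0$, we conclude that
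$$
H^{i+1}_{\mathfrak m}(\widetilde A)\cong H^i(U,\cO_U)\neq0.
$$
This completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{surface}}

The main step is a classical fact: a surface whose irregularity equals its sectional genus $g\geq2$ is ruled by lines. We include the argument because our surface may be singular.

\begin{proof}[Proof of Proposition~\ref{surface}]
Let $C$ be the given plane section. Its genus is $g\geq3$. The singular locus of $\Sigma$ misses the plane of $C$, so it is finite. Hence $\Sigma$ is irreducible and normal. Let $\mu:\widetilde\Sigma\to\Sigma$ be a resolution that is an isomorphism over the smooth locus $\Sigma'$, and put $q=h^1(\cO_{\widetilde\Sigma})$. If $q=0$, then $\Pic\widetilde\Sigma$ is finitely generated, and so is its quotient $\Pic\Sigma'$. We assume that $q>0$ and show that $\Sigma$ is a cone.

The divisor $C$ on $\widetilde\Sigma$ is nef and big. So $H^1(\cO_{\widetilde\Sigma}(-C))=0$ by the Kawamata--Viehweg vanishing theorem \cite[Theorem 4.3.1]{Laz}. We get an exact sequence
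\begin{equation}\label{les}
0\to H^1(\cO_{\widetilde\Sigma})\to H^1(\cO_C)\to H^2(\cO_{\widetilde\Sigma}(-C))\to H^2(\cO_{\widetilde\Sigma})\to0.
\end{equation}
In particular $\Pic^0\widetilde\Sigma\to\Pic^0C$ has finite kernel. The target is simple, so $q=g$.

Now (\ref{les}) and Serre duality give $h^0(\omega_{\widetilde\Sigma}(C))=h^0(\omega_{\widetilde\Sigma})$. If the right side were positive, the left side would be strictly larger, because $C$ moves in a linear system without fixed components. Hence $p_g(\widetilde\Sigma)=0$. For a surface with $p_g=0$ and $q>0$, the Albanese map is a fibration with connected fibers over a smooth curve of genus $q$ \cite[V.15 and V.18]{Be1}. Denote it by $\alpha:\widetilde\Sigma\to\Delta$.

A general fiber $\Phi$ of $\alpha$ is not contracted by $\mu$, so $C\cdot\Phi>0$. Thus $C\to\Delta$ is a nonconstant map of degree $C\cdot\Phi$ between curves of the same genus $g\geq2$. By the Hurwitz formula its degree is one. So $\mu$ maps $\Phi$ birationally onto a line.

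These lines define a rational map from $\Delta$ to the Grassmannian of lines in $\PP^3$, which extends to a morphism. Let $\mathcal P\to\Delta$ be the pullback of the universal line. The natural morphism $\mathcal P\to\Sigma$ is birational. If it were finite, it would be an isomorphism, because $\Sigma$ is normal. This is impossible, since $H^1(\cO_\Sigma)=0$ while $h^1(\cO_{\mathcal P})=g$. So some irreducible curve in $\mathcal P$ is contracted to a point of $\Sigma$. That curve is not a fiber of $\mathcal P\to\Delta$, so it meets every fiber. Therefore all the lines pass through one point, and $\Sigma$ is a cone.
\end{proof}

\end{document}
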